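\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\Cob}{h\mathrm{Bord}}
\newcommand{\ICob}{\underline{h}\mathrm{Bord}}
\newcommand{\Cobn}{\Cob_2^{\chi\le0}}
\newcommand{\ICobn}{\ICob_2^{\chi\le0}}
\newcommand{\Csp}{\mathrm{Csp}}
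\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pb}{{\partial_+}}
\newcommand{\nc}{{\mathrm{nc}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The surface category, marked points and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Steinebrunner's computation of the classifying spaces of
the surface category $\Cob_2$ and of its subcategory $\Cobn$ without disks and spheres.
The first is rationally a circle, and the rational homotopy groups of the second
contain the homology of the tropical moduli spaces $\Delta_g$.
We obtain the integral statements as equivalences of infinite loop spaces, and
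we prove the underlying decomposition and surgery theorem for labelled cospan categories
under its original hypotheses.

Two steps are new. Positive boundary surgery is replaced by a zig-zag of natural
transformations that moves one marked point. Factorisations of a closed surface are
compared with graphs by restricting to those whose first half consists of annuli.
\end{abstract}

\section{Introduction}

This paper concerns the classifying space of the surface category $\Cob_2$, the
symmetric monoidal category of closed oriented $1$-manifolds and diffeomorphism
classes of oriented cobordisms. Tillmann \cite{Til96} showed that this space splits
off a circle. Steinebrunner \cite{Ste21} determined the other factor. He also found a
much larger answer for the subcategory $\Cobn$ of those cobordisms in which no
component is a disk or a sphere. Theorems \ref{A}--\ref{D} below are his, and our
purpose is to give them a simpler proof.

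\begin{theorem}\label{A}
Let $\Delta_g$ be the moduli space of tropical curves of genus $g$ and volume $1$. Then
\[
  \pi_*B(\Cobn)\otimes\IQ\;\cong\;\IQ\langle\alpha\rangle\oplus
  \IQ\langle\rho_1,\rho_2,\dots\rangle\oplus
  \bigoplus_{g\ge2}\widetilde H_*(\Sigma^2\Delta_g;\IQ),
\]
with $\alpha$ in degree $1$ and $\rho_i$ in degree $4i+2$.
\end{theorem}

\subsection*{The integral homotopy types}

The integral answers are simplest for the $(2,1)$-categories $\ICob_2$ and $\ICobn$,
which remember permutations of closed components. A $2$-morphism $W\Rightarrow W'$
in them is a bijection $\pi_0W\cong\pi_0W'$ that can be realised by a diffeomorphism
relative to the boundary. We write $Q=\Omega^\infty\Sigma^\infty$.

\begin{theorem}\label{B}
As infinite loop spaces,
\[
 B(\ICob_2)\simeq S^1
 \qquad\text{and}\qquad
 B(\Cob_2)\simeq S^1\times\tau_{\ge3}Q\Big(\bigvee\nolimits_{g\ge0}S^2\Big).
\]
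\end{theorem}

\begin{theorem}\label{Cthm}
Let $\J_g$ be the category of stable graphs of genus $g$ with at least one edge.
As infinite loop spaces,
\[
 B(\ICobn)\simeq S^1\times Q(\Sigma^2BO(2))\times
 Q\Big(\bigvee\nolimits_{g\ge2}\Sigma^2B\J_g\Big).
\]
\end{theorem}

\subsection*{Surgery by marked points}

Both computations come from a theorem about labelled cospan categories. These are
symmetric monoidal categories $\C$ whose objects and morphisms split into connected
components. Such a $\C$ has a $(2,1)$-categorical refinement $\Csp(\C)$ and a positive
boundary subcategory $\C^\pb$. Each element $g$ of the set $\Cl$ of connected
endomorphisms of the unit has a category $\F_g$ of non-trivial factorisations.
All definitions are recalled below.

\begin{theorem}[Decomposition and surgery]\label{D}
If the labelled cospan category $\C$ admits surgery and $B\C$ is group-like, then
there is a fiber sequence of infinite loop spaces
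\[
 B(\C^\pb)\longrightarrow B(\Csp(\C))\longrightarrow
 Q\Big(\bigvee\nolimits_{g\in\Cl}S^2(B\F_g)\Big),
\]
where $S^2(-)$ is the unreduced double suspension.
\end{theorem}

The hard part is to deform the space of cobordisms without closed components into
$B(\C^\pb)$. As in \cite{GMTW09,Gal11,GRW14}, one wants to give each component a new
outgoing boundary. In \cite{Ste21} this is done by choosing paths along which the new
boundaries travel, constructing a homotopy in simplex coordinates, and interpolating
over a contractible complex of such choices. It is suggested there that the set-up of
\cite{HS21} might allow a more invariant treatment.

We need no surgery data and no coordinates. We let cobordisms carry marked points,
and call a marking \emph{good} if it hits every component without outgoing boundary.
Turning marked points into outgoing boundaries shows that the map we care about is a
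retract of the inclusion of good markings into all markings. That inclusion can be
tested over one simplex at a time. Over a simplex it is an inclusion of ordinary
categories, and a homotopy inverse is given by adding a point to every component
(lemma \ref{lem:key}). The homotopies over different simplices need not be compatible.

\subsection*{Factorisations and annuli}

The second substantial step is the equivalence $B\F_g\simeq B\J_g$ for $\Cobn$.
The proof in \cite{Ste21} uses topological posets of subsets of a graph, the action
of its homeomorphism group, and a colimit of $\infty$-categories.
We observe that a factorisation of a closed surface whose first half is a union of
annuli already \emph{is} a graph, with the annuli as edges. Since a new annulus can
always be split off next to a boundary circle, Quillen's Theorem A shows that these
factorisations carry the homotopy type of $\F_g$. What remains is a contractible
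category of words in two letters.

\subsection*{Outline}

Section \ref{sec:lcc} fixes the definitions and lists the standard facts we use.
Section \ref{sec:dec} proves the decomposition theorem, and section \ref{sec:surg}
proves the surgery theorem and Theorem \ref{D}. Section \ref{sec:fact} computes the
factorisation categories, giving Theorems \ref{B} and \ref{Cthm}.
Section \ref{sec:trop} deduces Theorem \ref{A}.

We use no result of \cite{Ste21}, but we keep its definitions and its division of the
problem. Sections \ref{sec:lcc} and \ref{sec:dec} are condensed forms of its arguments,
phrased through free $E_\infty$-spaces as in \cite{BS22}. Proposition \ref{prop:pb} is
Tillmann's argument, as adapted in \cite{Ste21}. For disks, lemma \ref{lem:cofinal}
is a reformulation of an argument of \cite{Ste21}; the new point is that it works for
annuli. Section \ref{sec:trop} is a standard comparison of cell structures.
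We do not revisit the explicit map to an infinite symmetric power that is also
constructed in \cite{Ste21}, as the four theorems do not need it.

\section{Labelled cospan categories}\label{sec:lcc}

Here we recall labelled cospan categories and describe the simplicial groupoid that
will model their classifying spaces.

\subsection{Conventions}

We regard groupoids as spaces and work in the $\infty$-category of spaces. The colimit
of a simplicial space $X_\cd$ is written $|X_\cd|$. A functor is a \emph{weak
equivalence} if it induces an equivalence of classifying spaces. We use the following
facts.

\begin{itemize}
\item[(F1)] Natural transformations induce homotopies. A functor $f$ is a weak
equivalence if all comma categories $f/y$ are contractible \cite[\S1, Theorem A]{Qui73}.

\item[(F2)] Finite products of $E_\infty$-spaces are also coproducts, and realisations
of simplicial $E_\infty$-spaces are computed on underlying spaces. The functor $b$ from
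$E_\infty$-spaces to connective spectra that is left adjoint to $\Omega^\infty$ sends the
free $E_\infty$-space on $X$ to $\Sigma^\infty X_+$. If $M$ is group-like, then
$M\simeq\Omega^\infty bM$. See \cite{Seg74,GGN15}.

\item[(F3)] A fully faithful and essentially surjective map of Segal spaces is an
equivalence on realisations. This follows from \cite[Theorem 7.7]{Rez01}, as constant
simplicial spaces are complete Segal spaces.

\item[(F4)] A map $X_\cd\to Y_\cd$ of simplicial spaces over $Z_\cd$ is an equivalence on
realisations if its pullback along every simplex $\Delta^n\to Z_\cd$ is. Indeed, $Z_\cd$ is
the colimit of its simplices, and both realisation and pullback preserve colimits
\cite[\S5.1.5 and Lemma 6.1.3.14]{Lur09}.
\end{itemize}

\subsection{Cobordisms and chains}

Let $h\Csp$ be the category of finite sets and isomorphism classes of cospans, with
composition by pushout and the monoidal structure of disjoint union. Given a symmetric
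monoidal functor $\pi\colon\C\to h\Csp$, we write $\pi M\to\pi W\leftarrow\pi N$ for the
image of $W\colon M\to N$. An object $M$ or morphism $W$ is \emph{connected} if $\pi M$
or $\pi W$ is a point. Elements of $\pi W$ are \emph{components}, and a component is
\emph{closed} if it is not hit by $\pi M\sqcup\pi N$. A morphism is \emph{reduced} if it
has no closed components.

\begin{defn}
The pair $(\C,\pi)$ is a \emph{labelled cospan category} if the following hold.
\begin{itemize}
\item[(i)] Each object is isomorphic to a finite tensor product of connected objects.
\item[(ii)] $\End(1_\C)$ is the free commutative monoid on its set $\Cl$ of connected elements.
\item[(iii)] Each morphism is uniquely the tensor product of a reduced morphism and an
element of $\End(1_\C)$.
\item[(iv)] For a reduced morphism $M\otimes M'\to N\otimes N'$, each splitting of its
cospan as a disjoint union of cospans from $\pi M$ to $\pi N$ and from $\pi M'$ to
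$\pi N'$ lifts uniquely to a splitting as a tensor product of morphisms $M\to N$ and
$M'\to N'$.
\end{itemize}
The subcategory $\C^\pb$ consists of the morphisms $W\colon M\to N$ with
$\pi N\to\pi W$ surjective.
\end{defn}

By (i) we may take the objects of $\C$ to be finite families $M$ of connected objects,
indexed by $\pi M$. We then write $\sqcup$ for the tensor product and $\emptyset$ for the
unit, and suppress symmetry isomorphisms. A \emph{reindexing} is an isomorphism given by
a label-preserving bijection of indexing sets.

A \emph{cobordism} $W\colon M\to N$ is a cospan of finite sets
$\pi M\to\pi W\leftarrow\pi N$ in which each $v\in\pi W$ is labelled by a connected morphism
between the subfamilies of $M$ and $N$ lying over $v$. Axioms (ii)--(iv) say that tensoring
the labels identifies isomorphism classes of cobordisms with morphisms of $\C$. Cobordisms
are composed by forming the pushout and labelling each of its elements with the composite
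of the pieces over it. Together with their isomorphisms they form the symmetric monoidal
$(2,1)$-category $\Csp(\C)$. A reduced or connected cobordism has no non-trivial
automorphisms, so we identify it with its morphism in $\C$.

\begin{ex}
For $\C=\Cob_2$ we may take objects to be finite sets of circles. A cobordism is then a
cospan with a genus attached to each component, and $\Csp(\Cob_2)\simeq\ICob_2$.
For $\Cobn$ we require that components of genus $0$ have at least two boundary circles,
and $\Csp(\Cobn)\simeq\ICobn$.
\end{ex}

\begin{defn}
An \emph{$n$-chain} $\sigma$ is a sequence of cobordisms
$M_0\xrightarrow{W_1}M_1\to\dots\xrightarrow{W_n}M_n$, together with choices of all
composites $W_{ij}\colon M_i\to M_j$, where $W_{ii}=\id$ and so $\pi W_{ii}=\pi M_i$.
Its \emph{components} are those of $W_{0n}$. Isomorphisms of chains are compatible
label-preserving bijections of all the sets $\pi M_i$ and $\pi W_{ij}$. Under disjoint union,
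chains form a simplicial symmetric monoidal groupoid $D_\cd$. Let
\[
  D^\pb_\cd\subset D^\nc_\cd\subset D_\cd
\]
consist of the chains with all $W_k$ in $\C^\pb$, and of the chains without closed
components, respectively.
\end{defn}

These are simplicial subobjects, since a closed component of $W_{ij}$ is also one of
$W_{0n}$. Every chain is canonically the disjoint union of its components, so $D_n$ is the
free $E_\infty$-space on the groupoid of connected $n$-chains.

Both $D_\cd$ and $D_\cd^\pb$ are Segal spaces. They contain the nerves of $\Csp(\C)$ and
$\C^\pb$, obtained by allowing only those isomorphisms that fix every $M_i$. These inclusions
change neither the objects nor the mapping spaces, so (F3) gives equivalences of
$E_\infty$-spaces
\begin{equation}\label{eq:models}
  |D_\cd|\simeq B(\Csp(\C)),\qquad |D^\pb_\cd|\simeq B(\C^\pb).
\end{equation}

\subsection{Forgetting the $2$-morphisms}

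\begin{prop}\label{prop:trunc}
For every labelled cospan category there is a cofiber sequence of spectra
\[
  bB(\Csp(\C))\longrightarrow bB\C\longrightarrow
  \bigoplus\nolimits_{\Cl}\tau_{\ge3}\Sigma^2\IS .
\]
In particular the first map is a rational equivalence.
\end{prop}

\begin{proof}
Let $D'_n$ be the groupoid of functors $[n]\to\C$ and their reindexings. Then
$|D'_\cd|\simeq B\C$ by (F3). Let $E_\cd\subset D_\cd$ and $E'_\cd\subset D'_\cd$ be the parts
where all $M_i$ are empty, and let $R_n$ be the groupoid of $n$-chains in which each $W_k$ is
reduced. Splitting off the closed components of each $W_k$ gives compatible equivalences
$D_n\simeq E_n\times R_n$ and $D'_n\simeq E'_n\times R_n$. By (F2), $D'_\cd$ is therefore the
pushout of $E'_\cd\leftarrow E_\cd\to D_\cd$ in simplicial $E_\infty$-spaces. So the cofiber we
want is that of $b|E_\cd|\to b|E'_\cd|$.

Now $E_\cd$ and $E'_\cd$ are the bar constructions of the free $E_\infty$-space and the free
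commutative monoid on $\Cl$. Hence this map is the sum over $\Cl$ of the Hurewicz maps
$\Sigma\IS\to\Sigma H\IZ$, each with cofiber $\tau_{\ge3}\Sigma^2\IS$. The cofiber is rationally
trivial because the positive stable stems are finite.
\end{proof}

\section{The decomposition theorem}\label{sec:dec}

In this section $\C$ is any labelled cospan category. We identify the contribution of the
closed components.

\begin{defn}
For $g\in\Cl$ let $\overline\F_g$ be the category of factorisations
$\emptyset\xrightarrow{W}M\xrightarrow{V}\emptyset$ of $g$ in $\C$. A morphism
$(M,W,V)\to(M',W',V')$ is an $X\colon M\to M'$ with $X\circ W=W'$ and $V'\circ X=V$.
The \emph{factorisation category} $\F_g$ is the full subcategory where $M\ne\emptyset$.
\end{defn}

\begin{thm}\label{thm:dec}
There is a cofiber sequence of spectra
\[
  b|D^\nc_\cd|\longrightarrow b|D_\cd|\longrightarrow
  \Sigma^\infty\bigvee\nolimits_{g\in\Cl}S^2(B\F_g).
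\]
\end{thm}

\begin{proof}
Let $K_\cd$ be the cofiber of $D^\nc_\cd\to D_\cd$ in simplicial $E_\infty$-spaces. The groupoid
$D_n$ is the product of $D_n^\nc$ and the groupoid of chains all of whose components are closed.
So $K_n$ is equivalent to this second factor, and $D_n\to K_n$ discards the components that are
not closed.

Let $Y_n^g\subset K_n$ consist of the empty chain, taken as base point, and the connected closed
chains with composite $g$. A simplicial operator either keeps such a component or discards it,
so $Y_\cd^g$ is a simplicial subspace. As $K_n$ is free on the connected closed chains, the
natural map $\Sigma^\infty\bigvee_gY^g_n\to bK_n$ is an equivalence. Since $b$ preserves colimits,
it remains to show that $|Y_\cd^g|\simeq S^2(B\F_g)$.

Let $Z_n$ be the groupoid of $(n+2)$-chains
\[
  \emptyset\longrightarrow M_0\longrightarrow\dots\longrightarrow M_n\longrightarrow\emptyset
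\]
with composite $g$. Each cobordism in such a chain is reduced or equal to $g$. Thus $Z_n$ is the
groupoid of functors $[n]\to\overline\F_g$ and their reindexings, and
$|Z_\cd|\simeq B\overline\F_g$ by (F3).

Exactly two objects of $\overline\F_g$ lie outside $\F_g$, namely the initial object
$\hat0=(\emptyset,\id,g)$ and the terminal object $\hat1=(\emptyset,g,\id)$. No other object maps to
$\hat0$ or receives a map from $\hat1$. Let $Z'_\cd$ and $Z''_\cd$ be the subspaces of simplices
avoiding $\hat0$ and $\hat1$, respectively. By (F3) again they model the corresponding full
subcategories. So $|Z_\cd|$, $|Z'_\cd|$ and $|Z''_\cd|$ are contractible, while
$|Z'_\cd\cap Z''_\cd|\simeq B\F_g$. Hence $|Z'_\cd\cup Z''_\cd|$ is the unreduced suspension of $B\F_g$.

Forgetting the two outer cobordisms gives a map $Z_\cd\to D_\cd\to K_\cd$ that lands in $Y^g_\cd$.
The inner chain has a closed component exactly when both outer cobordisms are empty, that is,
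when the simplex runs from $\hat0$ to $\hat1$. So $Z'_n\cup Z''_n$ goes to the base point, and its
complement maps by an equivalence to the complement of the base point. Therefore $|Y^g_\cd|$ is the
cofiber of $|Z'_\cd\cup Z''_\cd|\to|Z_\cd|\simeq*$, which is $S^2(B\F_g)$.
\end{proof}

\section{The surgery theorem}\label{sec:surg}

We now identify the first term of theorem \ref{thm:dec}.

\begin{defn}\label{defn:surgery}
Suppose we are given a connected object $O$, a connected morphism $T\colon\emptyset\to O$, and a
connected morphism $P_c\colon c\to c\sqcup O$ for each connected object $c$. For $W\colon M\to N$ and
an \emph{end} $e\in\pi M\sqcup\pi N$, let
\[
  W^e\colon M\longrightarrow N\sqcup O
\]
be the result of inserting $P$ at $e$. This means that we precompose with $P$ if $e\in\pi M$ and
postcompose if $e\in\pi N$, using identities on all other factors. We say that $\C$ \emph{admits
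surgery} if the data can be chosen so that, for all connected $W$, the morphism $W^e$ does not
depend on $e$.
\end{defn}

This is the condition of \cite{Ste21}. The three commutative squares required there compare an
input with an output, two inputs, and two outputs.

\begin{ex}\label{ex:surfaces}
Both $\Cob_2$ and $\Cobn$ admit surgery. Take $O$ to be a circle, $T$ a torus with one hole, and $P$ a
pair of pants. For connected $W$, the surface $W^e$ is connected and has the genus of $W$, which
determines it.
\end{ex}

\begin{thm}\label{thm:surg}
If $\C$ admits surgery, then $|D_\cd^\pb|\to|D_\cd^\nc|$ is an equivalence.
\end{thm}

\subsection{Markings}

This subsection uses only the underlying cospans. Fix a chain $\sigma\in D_n^\nc$.

\begin{defn}
The category $\M_\sigma$ has as objects the pairs $(i,A)$ with $i\in[n]$ and $A$ a finite set, taken
from a fixed small model of finite sets. There are morphisms $(i,A)\to(j,B)$ only for $i\le j$. Such a
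morphism consists of an injection $A\hookrightarrow B$ and a function
\[
  x\colon B\setminus A\longrightarrow\pi W_{ij}\sqcup\{*\}
\]
on the complement of its image. To compose, we compose the injections and push both functions
forward along $\pi W_{ij}\to\pi W_{ik}\leftarrow\pi W_{jk}$, fixing $*$.

A morphism is \emph{good} if every element of $\pi W_{ij}$ is hit by $\pi M_j$ or by $x$. We write
$\M_\sigma^+\subset\M_\sigma$ for the subcategory of good morphisms.
\end{defn}

All morphisms with $i=j$ are good. To see that good morphisms compose, consider a component of
$W_{ik}$ that misses $M_k$. If it contains a component of $W_{jk}$, then that component misses $M_k$
and so is marked. If not, it is a component of $W_{ij}$ that misses $M_j$, and again it is marked.

\begin{lem}\label{lem:key}
The inclusion $\M^+_\sigma\to\M_\sigma$ is a weak equivalence.
\end{lem}

\begin{proof}
Form a graph whose vertices of \emph{level} $k$ are the elements of $\pi W_k$, for $1\le k\le n$,
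together with one vertex $\bot$ of level $0$ and one vertex $\top$ of level $n+1$. Each $e\in\pi M_k$
is an edge between the adjacent vertices of levels $k$ and $k+1$. As $\sigma$ has no closed
components, every vertex is joined by a path to $\bot$ or to $\top$.

For a vertex $v$ of level $k$ we define an endofunctor $L_v$ of $\M_\sigma$ that adds a new point $p$
at $v$. On objects,
\[
 L_v(i,A)=\begin{cases}(i,A)&\text{if }i<k,\\ (i,A\sqcup\{p\})&\text{if }i\ge k.\end{cases}
\]
A morphism $(i,A)\to(j,B)$ is unchanged if $j<k$. If $k\le i$ we extend its injection by $p\mapsto p$.
If $i<k\le j$ we extend its function by sending $p$ to the image of $v$ in $\pi W_{ij}$. This respects
composition and preserves good morphisms. Note that $L_\top=\id$.

Let $e\in\pi M_k$ be an edge from $v$ of level $k$ to $w$ of level $k+1$. Define
$\eta\colon L_w\Rightarrow L_v$ to be the identity at $(i,A)$ for $i\ne k$, and at $(k,A)$ to be
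\[
  (k,A)\longrightarrow(k,A\sqcup\{p\}),\qquad x(p)=e\in\pi W_{kk}.
\]
We check that $L_v(f)\circ\eta=\eta\circ L_w(f)$ for $f\colon(i,A)\to(j,B)$. If $k<i$ or $k>j$, then
$L_v(f)=L_w(f)$ and both components of $\eta$ are identities. If $i\le k\le j$, then both sides are
morphisms $(i,A)\to(j,B\sqcup\{p\})$ that extend $f$ by sending $p$ to one of $v$, $e$, $w$. These
three have the same image in $\pi W_{ij}$ whenever they occur in it. So $\eta$ is natural. In the same
way, $x(p)=*$ defines a natural transformation $\id\Rightarrow L_\bot$.

All components of these transformations are good, because they lie over identities of $[n]$.
Following a path from $v$ to $\bot$ or $\top$, we see that $L_v$ is homotopic to the identity both on
$B\M_\sigma$ and on $B\M_\sigma^+$. The same then holds for the composite $L$ of all the $L_v$, taken
in any order. For $i<j$ every component of $W_{ij}$ contains a vertex of some level $k$ with
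$i<k\le j$, so $L$ takes all morphisms to good ones. Thus $L\colon\M_\sigma\to\M_\sigma^+$ is a homotopy
inverse to the inclusion.
\end{proof}

\subsection{Turning marked points into boundary}

From now on $\C$ admits surgery. For a reduced $W\colon M\to N$ and $v\in\pi W$ we put $W[v]=W^e$, where
$e$ is any end lying on $v$. We also put $W[*]=W\sqcup T$. Both are reduced morphisms $M\to N\sqcup O$.
The first has the same components as $W$, with the new $O$ lying on $v$. For surfaces it is $W$ with
a hole cut into $v$.

\begin{lem}\label{lem:punch}
Let $W\colon M\to N$ be reduced.
\begin{itemize}
\item[(a)] For a finite set $I$ and $x\colon I\to\pi W\sqcup\{*\}$, applying the operations $[x(a)]$ for all
$a\in I$ gives a morphism $W[x]\colon M\to N\sqcup O^{\sqcup I}$ that does not depend on their order.
\item[(b)] If $V\circ W$ is reduced and $y\colon I'\to\pi V\sqcup\{*\}$, then
\[
  (V[y]\sqcup\id_{O^{\sqcup I}})\circ W[x]=(V\circ W)[x\sqcup y],
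\]
where on the right $x$ and $y$ are pushed forward to $\pi(V\circ W)\sqcup\{*\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) It is enough to exchange two operations. They affect different tensor factors unless both are
performed at the same $v\in\pi W$. In that case we perform both at one end of $v$, labelled by $c$ say.
We then have to see that
\[
  (P_c''\sqcup\id_{O'})\circ P_c'=(P_c'\sqcup\id_{O''})\circ P_c''
  \;\colon\; c\longrightarrow c\sqcup O'\sqcup O'',
\]
where the primes distinguish the two copies of $O$. The two sides are $(P_c')^e$ for $e$ the output $c$
and the input $c$ of $P'_c$. They agree by definition \ref{defn:surgery}.

(b) In the composite $M\xrightarrow{W}N\xrightarrow{V}N'$ we may insert $P$ at any element of
$\pi M\sqcup\pi N\sqcup\pi N'$. Two elements lying on the same component of $W$, or of $V$, give the same
result. So the result depends only on the component of $V\circ W$. This shows that
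\[
  (V\sqcup\id_O)\circ W[v]=(V\circ W)[v]\quad\text{and}\quad V[v']\circ W=(V\circ W)[v']
\]
for $v\in\pi W$ and $v'\in\pi V$. The same equations are clear for $*$. Now apply the first equation once
for each element of $I$, and then the second once for each element of $I'$.
\end{proof}

By the lemma, every $\sigma\in D_n^\nc$ has a functor
\[
  t_\sigma\colon\M_\sigma\longrightarrow\C,\qquad
  (i,A)\longmapsto M_i\sqcup O^{\sqcup A},\qquad
  (A\hookrightarrow B,\,x)\longmapsto W_{ij}[x]\sqcup\id_{O^{\sqcup A}}.
\]
It sends all morphisms to reduced morphisms, and it sends good morphisms into $\C^\pb$.

\begin{proof}[Proof of theorem \ref{thm:surg}]
We identify $D^\nc_n$ with the groupoid of those functors $[n]\to\C$ that take reduced values, and
their reindexings. A \emph{marking} of $\sigma\in D^\nc_n$ is a section $m$ of the projection
$\M_\sigma\to[n]$, and it is \emph{good} if it lands in $\M_\sigma^+$. Let $\widetilde D_n$ be the groupoid of
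pairs $(\sigma,m)$. Its morphisms are the isomorphisms of chains that carry one marking to the other,
acting as the identity on the sets $A$. So $\widetilde D_n\to D_n^\nc$ is a covering whose fibers are the
sets of markings. Let $\widetilde D^+_n\subset\widetilde D_n$ be given by the good markings.

For $\theta\colon[k]\to[n]$ we have $\M_{\theta^*\sigma}=[k]\times_{[n]}\M_\sigma$, and likewise for $\M^+$.
Hence $\widetilde D^+_\cd\subset\widetilde D_\cd$ are simplicial groupoids over $D^\nc_\cd$. The same formula
shows that a marking of $\theta^*\sigma$ is a functor $[k]\to\M_\sigma$ over $\theta$. So their pullbacks along
$\sigma\colon\Delta^n\to D_\cd^\nc$ are the nerves of $\M^+_\sigma\subset\M_\sigma$. By lemma \ref{lem:key} and
(F4), the map $|\widetilde D_\cd^+|\to|\widetilde D_\cd|$ is an equivalence.

Finally, consider the commutative diagram of simplicial groupoids
\[
\begin{tikzcd}[column sep=large]
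 D^\pb_\cd\ar[r]\ar[d,hook]&\widetilde D^+_\cd\ar[r,"t"]\ar[d,hook]&D^\pb_\cd\ar[d,hook]\\
 D^\nc_\cd\ar[r]&\widetilde D_\cd\ar[r,"t"]&D^\nc_\cd .
\end{tikzcd}
\]
The left maps equip a chain with the empty marking $i\mapsto(i,\emptyset)$, and
$t(\sigma,m)=t_\sigma\circ m$. Both rows compose to the identity. So $|D_\cd^\pb|\to|D_\cd^\nc|$ is a retract of
an equivalence, and hence an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Removing the closed components of a cobordism does not change its source or target. So
$\pi_0|D^\nc_\cd|=\pi_0|D_\cd|=\pi_0B\C$, which is a group by assumption. Now apply $\Omega^\infty$ to
theorem \ref{thm:dec}, and use theorem \ref{thm:surg} and \eqref{eq:models}.
\end{proof}

\subsection{Surfaces with positive boundary}

\begin{prop}\label{prop:pb}
Let $\C$ be $\Cob_2$ or $\Cobn$. There is a symmetric monoidal functor $\Phi$ from $\C$ to the
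one-object category $\IZ$ whose restriction to $\C^\pb$ is a weak equivalence. Consequently, as infinite
loop spaces,
\[
  B(\Csp(\C))\simeq S^1\times Q\Big(\bigvee\nolimits_{g\in\Cl}S^2(B\F_g)\Big).
\]
\end{prop}

\begin{proof}
For $W\colon M\to N$, with total genus $g(W)$, put
\[
  \Phi(W)=\tfrac12\big(|\pi N|-|\pi M|-\chi(W)\big)=g(W)+|\pi N|-|\pi W|.
\]
The first expression is additive under composition and disjoint union. The second shows that $\Phi$
takes $\C^\pb$ to $\IN$. Let $\iota\colon\IN\to\C^\pb$ send $k$ to the connected cobordism $S^1\to S^1$ of
genus $k$, so that $\Phi\iota=\id$. Let $r_M\colon M\to S^1$ be the connected cobordism of genus $1$.
For $W$ in $\C^\pb$, the cobordisms $r_N\circ W$ and $\iota\Phi(W)\circ r_M$ are connected and have the same
value of $\Phi$, so they are equal. Thus $r$ is a natural transformation $\id\Rightarrow\iota\Phi$, and
$B(\C^\pb)\simeq B\IN\simeq B\IZ=S^1$.

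The morphisms $r_M$ also show that $B\C$ is connected. So Theorem \ref{D} applies by example
\ref{ex:surfaces}, and $\Phi$ splits its fiber sequence.
\end{proof}

\section{Factorisation categories and semistable graphs}\label{sec:fact}

It remains to compute the spaces $B\F_g$. For surfaces we identify $g\in\Cl$ with its genus, so that
$g\ge0$ for $\Cob_2$ and $g\ge1$ for $\Cobn$.

\begin{thm}\label{thm:fact}
For $\Cob_2$ every $B\F_g$ is contractible. For $\Cobn$ we have $B\F_1\simeq BO(2)$ and
$B\F_g\simeq B\J_g$ for $g\ge2$.
\end{thm}

Every contraction in this section is of one kind. A \emph{cone} on a category is an endofunctor that
receives natural transformations from the identity and from a constant functor. By (F1), a category
with a cone is contractible.

\subsection{Prescribing the first half}

Let $\C$ be a labelled cospan category and $u\colon\emptyset\to C$ a morphism with $C\ne\emptyset$.
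An injection of finite sets $i\colon A\to B$ gives a morphism $i_*\colon C^{\sqcup A}\to C^{\sqcup B}$, made of
identities on $A$ and copies of $u$ on $B\setminus A$.

\begin{defn}
For $g\in\Cl$, the objects of $\U_g$ are the pairs $(A,V)$ of a non-empty finite set $A$ and a morphism
$V\colon C^{\sqcup A}\to\emptyset$ with $V\circ u^{\sqcup A}=g$. A morphism $(A,V)\to(B,V')$ is an injection
$i\colon A\to B$ with $V'\circ i_*=V$.
\end{defn}

\begin{lem}\label{lem:cofinal}
Suppose that $\id_M\sqcup u\colon M\to M\sqcup C$ has a left inverse for every $M\ne\emptyset$. Then
\[
  a\colon\U_g\longrightarrow\F_g,\qquad(A,V)\longmapsto(C^{\sqcup A},u^{\sqcup A},V),\qquad i\longmapsto i_*
\]
is a weak equivalence.
\end{lem}

\begin{proof}
Fix $(M,W,V)\in\F_g$ and a left inverse $z$ of $\id_M\sqcup u$. An object of $a/(M,W,V)$ amounts to a
non-empty finite set $A$ and a morphism $X\colon C^{\sqcup A}\to M$ with $X\circ u^{\sqcup A}=W$, since the
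object of $\U_g$ is forced to be $(A,V\circ X)$. Morphisms $(A,X)\to(B,X')$ are injections with
$X'\circ i_*=X$.

Put $X^+=z\circ(X\sqcup\id_C)$. Restricting along the inclusions of $A$ and $\{p\}$ into $A\sqcup\{p\}$ gives
\begin{align*}
  X^+\circ(\id\sqcup u)&=z\circ(\id_M\sqcup u)\circ X=X,\\
  X^+\circ(u^{\sqcup A}\sqcup\id_C)&=z\circ(W\sqcup\id_C).
\end{align*}
By the first equation, $(A,X)\mapsto(A\sqcup\{p\},X^+)$ is an endofunctor of the comma category that
receives a natural transformation from the identity. By the second, it receives one from the constant
functor at $(\{p\},z\circ(W\sqcup\id_C))$. So it is a cone, and (F1) applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fact} for $\Cob_2$]
Let $u\colon\emptyset\to S^1$ be the disk. A left inverse of $\id_M\sqcup u$ is obtained by removing a disk
from $M\times[0,1]$. For each $A$ there is exactly one $V$, the connected surface of genus $g$ with
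boundary circles indexed by $A$. So $\U_g$ is the category of non-empty finite sets and injections,
which has the cone $A\mapsto A\sqcup\{p\}$.
\end{proof}

\subsection{Annuli and graphs}

A \emph{graph} will be finite and connected, with at least one edge, and with a weight $w(v)\in\IN$ at each
vertex. Loops and multiple edges are allowed. Its genus is $b_1+\sum_vw(v)$. To \emph{contract} a proper
subset of the edges, we collapse each component of the subgraph they span to a vertex, weighted by the
genus of that component. The \emph{excess} of a vertex is $2w(v)-2+\val(v)$. A graph is \emph{semistable} if
all excesses are non-negative, and \emph{stable} if they are all positive. The objects of $\J_g$ are the stable
graphs of genus $g$, and its morphisms are contractions followed by isomorphisms. Isomorphisms act on
half-edges, so they may reverse a loop.

Now let $\C=\Cobn$, and let $u\colon\emptyset\to C=c_-\sqcup c_+$ be the annulus. Given a circle $m$ of $M$,
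let $z\colon M\sqcup C\to M$ consist of an annulus $m\sqcup c_-\to\emptyset$, a cylinder $c_+\to m$, and the
identity on the other circles. Then $z\circ(\id_M\sqcup u)=\id_M$. So lemma \ref{lem:cofinal} gives
\begin{equation}\label{eq:FU}
  B\F_g\simeq B\U_g .
\end{equation}

An object $(A,V)$ of $\U_g$ is the same thing as a semistable graph $\Gamma$ of genus $g$ with directed edges.
Its edges are the elements of $A$. Its vertices are the components of $V$, weighted by genus, and each
edge runs from the component containing its $c_-$ to the one containing its $c_+$. The excess of a vertex is
minus the Euler characteristic of the component. Precomposing with $i_*$ glues in the annuli of
$B\setminus A$, which contracts these edges. So a morphism $\Gamma\to\Gamma'$ in $\U_g$ is an injection of edge
sets that exhibits $\Gamma$, with its directions, as the contraction of all other edges of $\Gamma'$.

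We will apply (F1) once more, and the comma categories will be the following.

\begin{defn}
For a non-empty finite set $E$, let $\W_E$ be the category of families $(\omega_e)_{e\in E}$ of finite words in
the letters $+$ and $-$, not all empty. A morphism $\omega\to\omega'$ is a family of embeddings of $\omega_e$ as a
subword of $\omega'_e$, that is, of order-preserving injections of positions that preserve the letters.
\end{defn}

\begin{lem}\label{lem:words}
The category $\W_E$ is contractible.
\end{lem}

\begin{proof}
Choose $e_0\in E$. Writing a new letter $+$ in front of $\omega_{e_0}$ is a cone, since the result naturally
contains both $\omega$ and the family consisting of the new letter alone.
\end{proof}

Call a vertex \emph{neutral} if its excess is zero, so that it is bivalent of weight $0$. The excesses of a graph
sum to $2g-2$, and they add up when vertices are merged by a contraction.

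\begin{proof}[Proof of theorem \ref{thm:fact} for $\Cobn$ and $g\ge2$]
Each $\Gamma\in\U_g$ has a vertex that is not neutral. So its edges are partitioned into \emph{strings}, the
paths that begin and end at non-neutral vertices and pass only through neutral ones. The non-neutral
vertices and the strings form a stable graph $s\Gamma$ of genus $g$.

Suppose $\Gamma$ is a contraction of $\Gamma'$. A vertex of $\Gamma$ is neutral exactly when all its preimages are.
Hence the strings of $\Gamma$ are the non-empty remainders of the strings of $\Gamma'$, and $s\Gamma$ is obtained from
$s\Gamma'$ by contracting the strings of which nothing remains. This defines a functor
\[
  s\colon\U_g\longrightarrow\J_g^\op .
\]

Fix $G\in\J_g$ and choose a direction on each of its edges. An object of $s/G$ is a graph $\Gamma\in\U_g$ with a
morphism $f\colon G\to s\Gamma$ in $\J_g$. We assign to it an object $\omega$ of $\W_{E(G)}$. If $f$ contracts $e$, then
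$\omega_e$ is empty. Otherwise we travel along the string $f(e)$ in the direction of $e$, and write $+$ or $-$ for each
edge according to whether it points forwards or backwards.

Every $\omega$ arises in this way: contract the edges of $G$ with empty word, subdivide each other edge $e$ into as
many pieces as $\omega_e$ has letters, and direct the pieces accordingly. This construction also recovers
$(\Gamma,f)$ from its words. A morphism $(\Gamma,f)\to(\Gamma',f')$ is an injection of edges that sends the string $f(e)$
into the string $f'(e)$, preserving order and letters. Conversely, every such injection is a morphism, since deleting
letters corresponds to contracting their edges. Therefore $s/G\simeq\W_{E(G)}$. By lemma \ref{lem:words} and (F1),
$s$ is a weak equivalence, and we conclude by \eqref{eq:FU}.
\end{proof}

\subsection{Genus one}

For $g=1$ all vertices are neutral, so the objects of $\U_1$ are cycles with directed edges. The role of $\J_g^\op$ is
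now played by the dihedral category $\Delta D$. Its objects are $[n]$ for $n\ge0$. Its morphisms $[m]\to[n]$ are the weakly
increasing or weakly decreasing maps $f\colon\IZ\to\IZ$ with $f(k+m+1)=f(k)\pm(n+1)$, taken up to adding a constant
multiple of $n+1$. The increasing maps that send $\{0,\dots,m\}$ into $\{0,\dots,n\}$ form a copy of the simplex category
$\Delta$. We use two classical facts, for which see \cite[\S3, in particular Proposition 3.11]{Lod87} and \cite{FL91}:
each morphism of $\Delta D$ is uniquely an automorphism followed by a morphism of $\Delta$, and
$B(\Delta D)\simeq BO(2)$.

\begin{proof}[Proof of theorem \ref{thm:fact} for $\Cobn$ and $g=1$]
A \emph{numbering} of a cycle with $m+1$ edges is a labelling of the edges of its universal cover by consecutive integers,
up to deck transformations. The group $\Aut_{\Delta D}([m])$ acts freely and transitively on numberings. Choose a numbering
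for each $\Gamma\in\U_1$. A contraction of cycles lifts to the universal covers, where the inclusion of the surviving edges is a
monotone injection. This defines a functor $d\colon\U_1\to\Delta D$ with $d\Gamma=[m]$.

Let $(\Gamma,f\colon d\Gamma\to[n])$ be an object of $d/[n]$. By unique factorisation, there is exactly one way to renumber $\Gamma$
so that $f$ lies in $\Delta$. For $0\le e\le n$, let $\omega_e$ list the directions of the edges in $f^{-1}(e)$ relative to this numbering.
Every object of $\W_{\{0,\dots,n\}}$ arises, by arranging the letters of $\omega_0\omega_1\cdots\omega_n$ around a cycle.

In these numberings, a morphism $(\Gamma,f)\to(\Gamma',f')$ is an injective morphism $h$ of $\Delta D$ that respects the directions of
edges and satisfies $f'h=f$. As $f$ and $f'$ lie in $\Delta$, unique factorisation forces $h$ to lie in $\Delta$. So $h$ is precisely a
family of subword embeddings. Thus $d/[n]\simeq\W_{\{0,\dots,n\}}$, and $d$ is a weak equivalence by lemma \ref{lem:words} and (F1).
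We conclude by \eqref{eq:FU}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{Cthm}]
Insert theorem \ref{thm:fact} into proposition \ref{prop:pb}, and use that $S^2(X)\simeq\Sigma^2X$ for non-empty $X$. This gives
Theorem \ref{Cthm}, and it shows that $\Phi$ induces an equivalence $B(\ICob_2)\simeq S^1$. Since $\Phi$ factors through $\Cob_2$, it
splits the cofiber sequence of proposition \ref{prop:trunc}. This gives the second half of Theorem \ref{B}.
\end{proof}

\section{Passing to \texorpdfstring{$\Delta_g$}{Delta g}}\label{sec:trop}

Finally we compare $B\J_g$ with the tropical moduli space. In this section $\colim$ is the strict colimit of topological spaces.
For $G\in\J_g$ let $\Delta(G)$ be the simplex of functions $E(G)\to[0,1]$ with sum $1$. Extension by zero makes this a functor on
$\J_g^\op$, and $\Delta_g=\colim\Delta(-)$ by definition; see \cite{CGP21}. As simplices are contractible, we have
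$\hocolim\Delta(-)\simeq B\J_g$.

\begin{lem}\label{lem:trop}
The map $B\J_g\simeq\hocolim\Delta(-)\to\colim\Delta(-)=\Delta_g$ is an isomorphism on rational homology.
\end{lem}

\begin{proof}
Filter $\Delta(-)$ by skeleta. The filtration is finite, as a stable graph of genus $g$ has at most $3g-3$ edges. Let $H$ run through
the isomorphism classes of graphs in $\J_g$ with $p+1$ edges. The group $\Aut(H)$ acts freely on $\Hom(G,H)$. The orbits, for all
these $H$, correspond to the sets of $p+1$ edges of $G$ left uncontracted, and so to the $p$-faces of $\Delta(G)$. Hence the
$p$-skeleton is obtained from the $(p-1)$-skeleton by attaching the pairs of functors
\[
  \Hom(-,H)\times_{\Aut(H)}\big(\Delta(H),\partial\Delta(H)\big).
\]
The colimit of $\Hom(-,H)$ is a point, and its homotopy colimit is a contractible free $\Aut(H)$-space. So the homotopy colimit is built
from the Borel constructions of the pairs $(\Delta(H),\partial\Delta(H))$, and the colimit is built from their orbit spaces. As $\Aut(H)$ is
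finite, the projection from the former to the latter is a rational homology isomorphism. The claim follows by induction on $p$ and
the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By proposition \ref{prop:trunc} we may replace $\Cobn$ by $\ICobn$. Now apply Theorem \ref{Cthm} and the isomorphism
$\pi_*Q(X)\otimes\IQ\cong\widetilde H_*(X;\IQ)$. The circle gives $\alpha$. The ring $H^*(BO(2);\IQ)$ is polynomial on one generator of
degree $4$, so the second factor gives one class $\rho_i$ in each degree $4i+2$ with $i\ge1$. By lemma \ref{lem:trop}, the third factor
gives $\bigoplus_{g\ge2}\widetilde H_*(\Sigma^2\Delta_g;\IQ)$.
\end{proof}

\end{document}
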